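\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Harnack-type inequalities for systems]{Harnack-type inequalities for Toda and singular Liouville systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove ``$\sup+\inf$'' inequalities, with no mass bounds and no boundary conditions, for the system
\[
-\Delta v_i=\sum_{j=1}^N a_{ij}\,(\epsilon^2+|x|^2)^{\alpha_j}V_j(x)e^{v_j}\qquad\text{in }\Omega\subset\R^2,
\]
where $A=(a_{ij})$ is symmetric and the $V_j$ are positive and Lipschitz. We characterize the matrices for which a ``$\sup+C\inf$'' inequality holds. We extend the sharp inequality of Brezis, Li and Shafrir to all positive definite matrices, hence to the Toda system of every simple Lie algebra, and we find its optimal form for $SU(3)$. In contrast with the scalar case, every such inequality fails for the $SU(3)$ Toda system if the $V_j$ are only assumed to converge uniformly.
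\end{abstract}

\maketitle

\section{Introduction}

We study the solutions $v=(v_1,\dots,v_N)$ of
\begin{equation}\label{eq}
-\Delta v_i=\sum_{j=1}^N a_{ij}\,(\epsilon^2+|x|^2)^{\alpha_j}V_j(x)e^{v_j}\qquad\text{in }\Omega,\quad i=1,\dots,N.
\end{equation}
Here $\Omega\subset\R^2$ is a bounded domain with $0\in\Omega$ and $A=(a_{ij})$ is a real symmetric matrix. We assume that
\begin{equation}\label{alpha}
\text{either }\ \epsilon=0,\ \alpha\in(-1,+\infty)^N,\qquad\text{or }\ \epsilon\in(0,1],\ \alpha\in(-1,1)^N,
\end{equation}
and that
\begin{equation}\label{V}
0<a\leq V_j\leq b,\qquad \|\nabla V_j\|_\infty\leq b.
\end{equation}
A solution is a continuous function which satisfies \eqref{eq} in the sense of distributions.

Replacing $a_{ij}$ by $a_{ij}d_j$ and $V_j$ by $V_j/d_j$, with $d_j>0$, we also cover symmetrizable matrices. In particular \eqref{eq} includes the Toda systems, where $A$ is a Cartan matrix. These describe holomorphic curves and non-abelian Chern--Simons vortices (\cite{JW}, \cite{Y}). It also includes the Liouville systems of \cite{CK}, \cite{CSW}, where $a_{ij}\geq0$, and the Onsager mean field equation for vortices of several intensities $\gamma_i$, where $a_{ij}=\gamma_i\gamma_j$.

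\medskip

We first review the scalar case $N=1$, $A=1$. For $\alpha=0$, Brezis and Merle \cite{BM} asked whether
\begin{equation}\label{scalar}
\sup_K v+C_1\inf_\Omega v\leq C_2
\end{equation}
on compact sets $K\subset\Omega$. Shafrir \cite{S} proved this assuming only $a\leq V\leq b$. The sharp value $C_1=1$ was obtained by Brezis, Li and Shafrir \cite{BLS} for Lipschitz $V$, and by Chen and Lin \cite{CL} for $V$ with a logarithmic modulus of continuity. For $\epsilon=0$ and $\alpha<0$ see \cite{B}, \cite{Cos}. For $\epsilon=0$ and $\alpha>0$, Tarantello \cite{T} bounded $v(0)+\inf_\Omega v$, and the full inequality with $C_1=1$ has recently been proved by Bartolucci and Cosentino \cite{BC}.

For $\epsilon\to0^+$, $|\alpha|<1$ and uniformly convergent coefficients, Bartolucci, Cosentino and Wu \cite{BCW} proved \eqref{scalar} for every $C_1>\max\{1,\frac{1+\alpha}{1-\alpha}\}$ and asked about the endpoint. They reached it in \cite{BCW2} for $C^1$ coefficients, assuming bounds on the mass and on the boundary oscillation. No inequality which is uniform in $\epsilon$ holds for $\alpha>1$, see \cite{LLTY}, \cite{BCW}. This is the reason for \eqref{alpha}.

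For systems there is an extensive blow up theory, see for example \cite{BaM}, \cite{JLW}, \cite{LWYZ}, \cite{LWZ}, \cite{LZ}, \cite{N}, \cite{OS}. It deals with sequences of bounded mass, usually with bounded boundary oscillation, and its Harnack-type inequalities have the form $v_i+2\log\mathrm{dist}(x,\Sigma)\leq C$, with $\Sigma$ a finite set. To our knowledge, no analogue of \eqref{scalar} was known for Toda systems with variable coefficients. The scalar proofs use moving planes, isoperimetric inequalities or the minimal mass of a single bubble, and these tools do not suffice when some $a_{ij}$ are negative.

\medskip

Our first result determines the systems which admit such an inequality. Inequalities between vectors are always meant componentwise. Unless otherwise stated, constants depend only on $A,\alpha,a,b,K,\Omega$. In particular they do not depend on $\epsilon$.

\begin{theorem}\label{th1}
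Assume that
\begin{equation}\label{cond}
A\xi\neq0\qquad\text{for every }\xi\in\R^N\setminus\{0\}\text{ with }\xi\geq0 .
\end{equation}
Then there exists $C_1=C_1(A,\alpha)>0$ with the following property. For any compact set $K\subset\Omega$ there exists $C_2$ such that all solutions of \eqref{eq}, \eqref{alpha}, \eqref{V} satisfy
\begin{equation}\label{supCinf}
\max_i\,\sup_K v_i+C_1\min_i\,\inf_\Omega v_i\leq C_2 .
\end{equation}
Conversely, if \eqref{cond} fails and $\alpha=0$, there are smooth coefficients satisfying \eqref{V}, for some $a,b$, for which \eqref{supCinf} fails for all $C_1,C_2>0$.
\end{theorem}

Condition \eqref{cond} holds for every invertible matrix, whatever the signs of its entries, and for every nonnegative matrix with no zero row. It fails for the sinh-Gordon equation and for the affine Toda systems.

Next we turn to sharp constants. If $A$ is positive definite, we set
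\[
w=A^{-1}v,\qquad \|\xi\|_A=(\xi\cdot A\xi)^{1/2}.
\]
Each $w_i$ is superharmonic. For a Toda system, $\|\cdot\|_A$ is a multiple of the Killing norm.

\begin{theorem}\label{th2}
Let $A$ be positive definite and let $K\subset\Omega$ be compact. Let $v$ solve \eqref{eq}, \eqref{alpha}, \eqref{V}, and suppose that $w\geq-M$ in $\Omega$ for some $M\in\R^N$. If $\alpha\leq0$, then
\begin{equation}\label{sharp}
\sup_K\|w\|_A\leq\|M\|_A+C.
\end{equation}
For any $\alpha$ as in \eqref{alpha} we have $\sup_K\|w\|_A\leq C_1(A,\alpha)\|M\|_A+C$. If $\epsilon=0$ we also have $\|w(0)\|_A\leq\|M\|_A+C$.
\end{theorem}

For $N=1$ this gives the inequalities of \cite{BLS}, \cite{B} and \cite{T}. The coefficient $1$ in \eqref{sharp} is optimal for every Toda system. Indeed, in that case $\rho=A^{-1}\one$ has positive entries, where $\one=(1,\dots,1)$, and it is enough to take $\alpha=0$, $V_i=\rho_i$ and $w=\rho\log\frac{8n^2}{(1+n^2|x|^2)^2}$ in $B_1$.

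For the $SU(3)$ Toda system,
\begin{equation}\label{su3}
-\Delta v_1=2V_1e^{v_1}-V_2e^{v_2},\qquad-\Delta v_2=2V_2e^{v_2}-V_1e^{v_1},
\end{equation}
we have $w_1=\frac13(2v_1+v_2)$ and $w_2=\frac13(v_1+2v_2)$. Here the ball in \eqref{sharp} can be replaced by a hexagon.

\begin{theorem}\label{th3}
Let $v$ solve \eqref{su3}, \eqref{V} in $\Omega$ and let $K\subset\Omega$ be compact. Then, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{hexagon}
\sup_K w_j+\inf_\Omega w_i\leq C,\qquad \sup_K\,(w_i-w_j)+\inf_\Omega w_i\leq C.
\end{equation}
Moreover,
\begin{equation}\label{sum}
\sup_K\,\max\{v_1,\,v_2,\,v_1+v_2\}+\inf_\Omega\,(v_1+v_2)\leq C.
\end{equation}
\end{theorem}

The six sides are given by \eqref{hexagon} and by $w_i\geq\inf_\Omega w_i$. To see that they are optimal, take positive numbers with $\lambda_0\lambda_1\lambda_2=1$. Then
\[
e^{-w_1}=\lambda_0+\lambda_1|x|^2+\lambda_2|x|^4,\qquad e^{-w_2}=\lambda_2^{-1}+4\lambda_1^{-1}|x|^2+\lambda_0^{-1}|x|^4
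\]
solves \eqref{su3} with $V_1=4$, $V_2=16$, and $(-w_1,w_1-w_2,w_2)(0)=(\log\lambda_0,\log\lambda_1,\log\lambda_2)$. Permuting the $\lambda_k$ changes the infima over $B_1$ by $O(1)$ and moves $w(0)$ through all six vertices.

For nonnegative matrices we obtain the constant suggested in \cite{BCW}.

\begin{theorem}\label{th4}
Assume that $a_{ij}\geq0$, $a_{ii}>0$ and $0\leq\alpha_i\leq\sigma<1$ for all $i,j$. Let $K\subset\Omega$ be compact. Then all solutions of \eqref{eq}, \eqref{alpha}, \eqref{V} satisfy
\[
\min_i\Big\{v_i(x)+\frac{1+\sigma}{1-\sigma}\inf_\Omega v_i\Big\}\leq C\qquad\text{for every }x\in K,
\]
where $C$ depends also on $\sigma$.
\end{theorem}

The scalar results in \cite{S}, \cite{CL}, \cite{BCW} need much less regularity than \eqref{V}. This feature does not extend to systems.

\begin{theorem}\label{th5}
There exist solutions $v_n$ of \eqref{su3} in $B_1$ whose coefficients satisfy $V_{i,n}\to1$ uniformly and $|V_{i,n}(x)-V_{i,n}(y)|\leq C/\log\frac1{|x-y|}$ for $|x-y|<1$, and such that
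\[
\sup_{B_{1/2}}v_{1,n}\geq2n-C,\qquad\min_i\,\inf_{B_1}v_{i,n}\geq-6\log n-C.
\]
\end{theorem}

We leave two questions open. The first is whether, in higher rank, the ball in \eqref{sharp} can be replaced by the convex hull of a Weyl orbit, as in Theorem \ref{th3}. The second is whether \eqref{sharp} holds for Toda systems with $\epsilon=0$ and $\alpha>0$, as it does for $N=1$ by \cite{BC}.

\medskip

The proofs of Theorems \ref{th1}, \ref{th2} and \ref{th4} use neither blow up nor any classification of entire solutions. As in \cite{S}, \cite{BCW}, we follow the averages of $v$ over circles. The main point is an inequality which says that the Pohozaev relation between the masses (\cite{CK}, \cite{CSW}) holds after integration over all scales, however the bubbles are arranged. We derive it by the symmetrization of the Green kernel used in \cite{SS}, \cite{OS}. Without boundary conditions the harmonic part of $v$ produces an unbounded error, but this error is absorbed by a positive term in the evolution of the averages. Theorem \ref{th3} uses the connection associated with the Toda system (\cite{JW}, \cite{JLW}). Its starting point is a substitute for the Cauchy estimates which give \eqref{scalar} when $V$ is constant, as recalled in \cite{BC}.

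\medskip

Section \ref{sec2} contains the Pohozaev-type inequality. We deduce the ``$\sup+C\inf$'' estimates in Section \ref{sec3} and the sharp constants in Section \ref{sec4}. Theorems \ref{th3} and \ref{th5} are proved in Sections \ref{sec5} and \ref{sec6}. Two classical facts are stated in the appendix.

\section{A Pohozaev-type inequality}\label{sec2}

For $\xi\in\R^N$ we write $|\xi|=\sum_i|\xi_i|$. We put
\[
H_i=(\epsilon^2+|x|^2)^{\alpha_i},\qquad f_i=H_iV_ie^{v_i}.
\]
Then $f_i\in L^p_{loc}$ and $v_i\in W^{2,p}_{loc}$ for some $p>1$. Fix $x_0\in K$ and let $e^T=\min\{1,\frac12\mathrm{dist}(K,\p\Omega)\}$. For $t\leq T$ let $B(t)=B_{e^t}(x_0)$, let $\bar v(t)$ be the mean of $v$ over $\p B(t)$, and set
\[
m_i(t)=\frac1{2\pi}\int_{B(t)}f_i,\qquad I(t)=\int_{-\infty}^tm(s)\,ds.
\]
Both $m$ and $I$ decay exponentially as $t\to-\infty$. By the divergence theorem,
\begin{equation}\label{mean}
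\bar v(t)=v(x_0)-AI(t).
\end{equation}

Let $d=(\epsilon^2+|x_0|^2)^{1/2}$, $\tau=\log(d/2)\in[-\infty,+\infty)$, and
\[
\ell_i(t)=2t+2\alpha_i\max\{t,\tau\},\qquad\beta=2+2\max_i|\alpha_i|.
\]
Then $0<\ell_i'\leq\beta$ and $|\ell_i(t)|\leq\beta|t|+C$. At $t=\tau$ we let $\ell'$ denote the left derivative.

Let $r=e^t$, and consider either the circle $\p B(t)$ or a disc of radius $r/2$ contained in $B(t)$. If $x$ is its center, the mean of $\frac12\log(\epsilon^2+|y|^2)$ over it lies between $\log\max\{\epsilon,|x|,r\}-C$ and $\log(d+r)$. Hence, on any such circle or disc,
\begin{equation}\label{logH}
2t+\fint\log H_i=\ell_i(t)+O(1).
\end{equation}

Given $\Lambda>0$, we define
\[
t_0=\sup\{t\leq T:\ |m(t)|\leq\Lambda\}.
\]
Thus either $t_0=T$ or $|m(t_0)|=\Lambda$. From now on $C$ may depend on $\Lambda$, which will always be chosen in terms of $A$ and $\alpha$ only. For $t\leq t_0$ and $r=e^t$ we decompose $v$ in $B(t)$ as
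\begin{equation}\label{dec}
v=AP+h,\qquad P_i(x)=\frac1{2\pi}\int_{B(t)}\log\frac{2r}{|x-y|}\,f_i(y)\,dy\geq0,\qquad\Delta h=0 .
\end{equation}

\begin{lemma}\label{lemh}
There exists a constant $C_0$ such that the functions
\[
z_i(t):=C_0-\bar v_i(t)-\ell_i(t),\qquad t\leq T,
\]
satisfy $z_i(t)\geq1$ for $t\leq t_0$. Moreover, for $t\leq t_0$, $r=e^t$ and $h$ as in \eqref{dec},
\begin{equation}\label{gradh}
|\nabla h_i|\leq\frac Cr\,z_i(t),\qquad h_i+\ell_i(t)\leq C-\frac15z_i(t)\qquad\text{in }B_{r/3}(x_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in B_{r/2}(x_0)$ and $D=B_{r/2}(x)$. By Jensen's inequality, $\fint_D\log f_i\leq C-2t$. Hence $\fint_Dv_i\leq C-\ell_i(t)$ by \eqref{logH}. Since $0\leq\fint_DP_j\leq C$, the mean value property gives $h_i(x)\leq C'-\ell_i(t)$ for some constant $C'$. Averaging \eqref{dec} over $\p B(t)$, we also find $h_i(x_0)=\bar v_i(t)+O(1)$.

Thus $g=C'-\ell_i(t)-h_i$ is nonnegative and harmonic in $B_{r/2}(x_0)$, and for $C_0$ large we have $z_i(t)-C\leq g(x_0)\leq z_i(t)-1$. The Harnack inequality gives $g\geq g(x_0)/5$ and $|\nabla g|\leq Cg(x_0)/r$ in $B_{r/3}(x_0)$.
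\end{proof}

By \eqref{mean} we have $z'=Am-\ell'$, so $|z'|\leq C$ for $t\leq t_0$. Jensen's inequality on circles and \eqref{logH} give
\begin{equation}\label{jensen}
m_i'(t)\geq C^{-1}e^{-z_i(t)}\qquad\text{for a.e. }t\leq T.
\end{equation}
We introduce
\[
G(t)=\int_{-\infty}^tz\cdot m',\qquad Q(t)=\int_{-\infty}^tm\cdot Am,\qquad I^*(t)=I(t)-I(\min\{t,\tau\}).
\]
Then $G(t)\geq0$ for $t\leq t_0$. Integrating $(m\cdot z)'$ we obtain
\begin{equation}\label{identity}
m\cdot z=G+Q-2|I|-2\alpha\cdot I^*.
\end{equation}
Finally, let $\hat\alpha_i=\alpha_i$ if $\epsilon=0$, and $\hat\alpha_i=\min\{\alpha_i,0\}$ if $\epsilon>0$. In both cases $x\cdot\nabla\log H_i\geq2\hat\alpha_i$.

\begin{proposition}\label{poho}
There exists a constant $C_*$ such that, for all $L\geq2$ and $t\leq t_0-L$,
\begin{equation}\label{Q}
Q(t)\geq4|I(t)|+4\hat\alpha\cdot I^*(t)-C_*|m(t)|-C_*e^{-L/2}G(t)-E(t).
\end{equation}
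Here $E(t)=C_*e^{-(t_0-\tau)/2}|I(\tau)|$ if $-\infty<\tau<t$, and $E(t)=0$ otherwise.
\end{proposition}

\begin{proof}
We use \eqref{dec} in $B=B(t_0)$. Writing $s=\log|x-x_0|$, we define
\[
\phi(x)=(t-s)^+,\qquad\chi(x)=(t-\max\{s,\tau\})^+,\qquad X(x)=(x-x_0)\phi(x)+x_0\chi(x).
\]
These functions vanish outside $B(t)$. Since $|x_0|\leq2e^\tau$, the field $x_0\chi$ is $2$-Lipschitz. By Fubini's theorem,
\begin{equation}\label{fubini}
\begin{gathered}
\int f_i\phi=2\pi I_i(t),\qquad\int f_i\chi=2\pi I_i^*(t),\\
\iint\min\{\phi(x),\phi(y)\}f_i(x)f_j(y)=4\pi^2\int_{-\infty}^tm_im_j .
\end{gathered}
\end{equation}

If $\epsilon=0$, then $X=O(|x|\log\frac1{|x|})$ near the origin. Hence in all cases $Xf_i\in L^2\cap W^{1,1}$, and $\int\mathrm{div}(Xf_i)=0$. We insert \eqref{dec} in this identity, sum over $i$ and use $a_{ij}=a_{ji}$. The double integrals converge absolutely, because $\int_B|x-y|^{-1}f_j(y)\,dy$ belongs to $L^2(B)$. We obtain
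\begin{equation}\label{virial}
\sum_i\int f_i\big(\mathrm{div}X+X\cdot\nabla\log(H_iV_i)+X\cdot\nabla h_i\big)
=\frac1{4\pi}\sum_{i,j}a_{ij}\iint_{B\times B}k(x,y)f_i(x)f_j(y),
\end{equation}
where
\[
k(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]

\emph{The kernel.} Let $x'=x-x_0$, $y'=y-x_0$, and suppose that $|x'|\geq|y'|$. Then
\[
x'\phi(x)-y'\phi(y)=(x-y)\phi(x)+y'(\phi(x)-\phi(y)),
\]
and the last term has length at most $|y'|\log(|x'|/|y'|)\leq|x-y|$. Therefore $|k-\min\{\phi(x),\phi(y)\}|\leq3$. Both functions vanish unless $x$ or $y$ lies in $B(t)$. By \eqref{fubini}, the right hand side of \eqref{virial} equals $\pi Q(t)+O(|m(t)|)$.

\emph{The weights.} In $B(t)$ we have $\mathrm{div}X=2\phi+O(1)$ and $X\cdot\nabla\log V_i=O(1)$. Next, write $X=x\chi+(x-x_0)(\phi-\chi)$. The function $\phi-\chi$ vanishes for $s\geq\tau$. For $s<\tau$ we have $0\leq\phi-\chi\leq\tau-s$ and $(\epsilon^2+|x|^2)^{1/2}\geq e^\tau$, so that $|\nabla\log H_i|\leq Ce^{-\tau}$. Hence $X\cdot\nabla\log H_i\geq2\hat\alpha_i\chi-C$. These terms therefore contribute at least
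\[
4\pi|I(t)|+4\pi\hat\alpha\cdot I^*(t)-C|m(t)|
\]
to the left hand side of \eqref{virial}.

\emph{The harmonic part.} Since $z_i\geq1$ and $|z_i'|\leq C$, we have $z_i(t_0)\leq C(1+t_0-u)z_i(u)$ for all $u\leq t_0$. By \eqref{gradh}, for all $u\leq t$,
\[
e^u(t-u)\sup_{B(t)}|\nabla h_i|\leq Ce^{u-t_0}(1+t_0-u)^2z_i(u)\leq Ce^{-(t_0-u)/2}z_i(u).
\]
In $B(t)$ we have $|X|\leq3e^s(t-s)$, with an additional term $2e^\tau(t-\tau)$ when $s<\tau<t$. We apply the last estimate with $u=s$ and with $u=\tau$, and find
\[
\sum_i\int f_i|X||\nabla h_i|\leq Ce^{-L/2}G(t)+Ce^{-(t_0-\tau)/2}\,m(\tau)\cdot z(\tau).
\]
The last term is present only if $-\infty<\tau<t$. In that case $t_0-\tau>L$, and $m(\tau)\cdot z(\tau)\leq G(t)+C|I(\tau)|$ by \eqref{identity}. Collecting the three estimates we get \eqref{Q}.
\end{proof}

Let $\theta=\min_i\min\{1,1+2\hat\alpha_i-\alpha_i\}$. Assumption \eqref{alpha} says precisely that $\theta>0$. We fix $\eta\in(0,\theta/2]$, then $L\geq2$ such that $C_*e^{-L/2}\leq\eta$, and we put $t_1=t_0-L$. For $t\leq t_1$ we have $E\leq\eta|I-I^*|$. The term $G$ in \eqref{identity} absorbs the corresponding error in \eqref{Q}, so that
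\begin{equation}\label{key}
m\cdot z\geq2|I|+2(2\hat\alpha-\alpha)\cdot I^*-C|m|-E\qquad\text{for }t\leq t_1.
\end{equation}
In particular,
\begin{equation}\label{key2}
\theta|I(t_1)|\leq\Lambda\max_iz_i(t_1)+C.
\end{equation}

\section{The ``Sup + C Inf'' estimates}\label{sec3}

\begin{proof}[Proof of Theorem \ref{th1}]
It is enough to show that, if $v_i\geq-M$ in $\Omega$ for all $i$ and some number $M\geq0$, then $v_i(x_0)\leq C_1M+C$ for all $i$. By Lemma \ref{gordan} there exists $c\in\R^N$ with $Ac\geq\one$. We choose $\Lambda=|c|(\beta+1)$ and claim that
\begin{equation}\label{t0}
|t_0|\leq M+C.
\end{equation}

We may assume that $t_0<T-1$. For $t\geq t_0$ let $g(t)=|I(t)-I(t_0)|$, so that $g'\geq\Lambda$ and $g''=|m'|$. By Lemma \ref{lemh} and \eqref{jensen}, for a.e. $t\in[T-1,T]$,
\[
-M\leq\bar v_i(t_0)\leq\beta|t_0|+C,\qquad-M\leq\bar v_i(t)\leq\log^+g''(t)+C.
\]
Then \eqref{mean} gives
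\[
g(t)\leq c\cdot(\bar v(t_0)-\bar v(t))\leq|c|\big(M+\beta|t_0|+C'+\log^+g''(t)\big)
\]
for some constant $C'$. Hence the increasing function $u=g/|c|-M-\beta|t_0|-C'$ satisfies $|c|u''\geq e^u$ a.e. in $[T-1,T]\cap\{u>0\}$. If $u_0=u(T-1)>0$, then $|c|(u')^2\geq2(e^u-e^{u_0})$ in $[T-1,T]$, and so
\[
1\leq\sqrt{|c|/2}\int_{u_0}^\infty\frac{du}{\sqrt{e^u-e^{u_0}}}=\pi\sqrt{|c|/2}\;e^{-u_0/2}.
\]
Thus $u_0\leq C$ in any case. Since $g(T-1)\geq\Lambda(T-1-t_0)$, this proves \eqref{t0}.

It follows that $z_i(t_1)\leq(1+\beta)M+C$ and $\bar v_i(t_1)\leq\beta M+C$. By \eqref{key2} we have $|I(t_1)|\leq\theta^{-1}\Lambda(1+\beta)M+C$. The desired bound now follows from $v(x_0)=\bar v(t_1)+AI(t_1)$.

Conversely, suppose that $A\xi=0$ with $\xi\geq0$, $\xi\neq0$. Let $b_i=\frac14\sum_{\{j:\,\xi_j=0\}}a_{ij}$ and define
\[
\begin{array}{lll}
v_i=n-b_i|x|^2,&\quad V_i=\xi_ie^{b_i|x|^2}&\quad\text{if }\xi_i>0,\\[2pt]
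v_i=-b_i|x|^2,&\quad V_i=e^{b_i|x|^2}&\quad\text{if }\xi_i=0.
\end{array}
\]
These functions solve \eqref{eq} with $\alpha=0$, and they violate \eqref{supCinf} as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of the estimate with $C_1(A,\alpha)$ in Theorem \ref{th2}]
Let $\kappa>0$ be such that $\xi\cdot A\xi\geq\kappa|\xi|^2$, and choose $\Lambda=4\beta/\kappa$. By \eqref{mean}, $\bar w(t)=w(x_0)-I(t)$. Hence $\xi=\bar w(t_1)+M$ satisfies $\xi\geq I(T)-I(t_1)\geq0$ and $|\xi|\geq\Lambda(T-t_0)$. Since $A\xi=\bar v(t_1)+AM$, Lemma \ref{lemh} gives $\kappa|\xi|^2\leq|\xi|(\beta|t_0|+|AM|+C)$. Therefore
\[
4\beta|t_0|-C\leq\kappa|\xi|\leq\beta|t_0|+|AM|+C.
\]
So $|t_0|$, $|\bar w(t_1)|$ and $|z(t_1)|$ are bounded by $C(A,\alpha)|M|+C$. By \eqref{key2}, the same is true of $|w(x_0)|=|\bar w(t_1)+I(t_1)|$.
\end{proof}

\section{The sharp constants}\label{sec4}

The sharp inequalities come from one further integration of \eqref{key}.

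\begin{proposition}\label{quad}
Assume that $\xi\cdot A\xi\geq\kappa|\xi|^2$ for all $\xi\geq0$, with $\kappa>0$, and that one of the following holds:
\begin{itemize}
\item[(i)] $\sigma=0$, and either $\alpha\leq0$ or $\epsilon=|x_0|=0$;
\item[(ii)] $0<\sigma<1$, and $a_{ij}\geq0$, $0\leq\alpha_i\leq\sigma$ for all $i,j$.
\end{itemize}
Then, for every vector $\xi\geq I(T)$,
\begin{equation}\label{quadineq}
2\,\xi\cdot v(x_0)\leq(1+\sigma)\,\xi\cdot A\xi+C(1+|\xi|).
\end{equation}
\end{proposition}

\begin{proof}
We take $\Lambda=4\beta/\kappa$, and in case (ii) we also require $\eta\leq\sigma$. Let
\[
\zeta=z-AI=C_0\one-v(x_0)-\ell,\qquad\lambda_i(t)=\sup_{s\geq t}\ell_i'(s),
\]
and define
\[
\Phi=2I\cdot\zeta+(1+\sigma)I\cdot AI,\qquad\Psi=m\cdot(z+\sigma AI)-I\cdot\lambda.
\]
Then $\Phi(-\infty)=0$ and $\Phi'\geq2\Psi$. We claim that
\begin{equation}\label{Psi}
\Psi\geq-C|m|-E\qquad\text{for }t\leq t_1 .
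\end{equation}
In case (i) we have $\hat\alpha=\alpha$, $\lambda=\ell'$ and $I\cdot\ell'\leq2|I|+2\alpha\cdot I^*$. So \eqref{Psi} follows from \eqref{key}. In case (ii) we have $\lambda_i\leq2(1+\sigma)$, and $m\cdot AI\geq Q$ because $m$ is nondecreasing. By \eqref{identity} and \eqref{Q},
\begin{align*}
\Psi&\geq G+(1+\sigma)(Q-4|I|)+2\sigma|I-I^*|\\
&\geq(1-2\eta)G+2(\sigma-\eta)|I-I^*|-C|m|,
\end{align*}
and \eqref{Psi} follows again.

Since $\ell(T)=O(1)$, we have to prove that
\[
\Phi^*:=2\xi\cdot\zeta(T)+(1+\sigma)\xi\cdot A\xi\geq-C(1+|\xi|).
\]
Let $t_*\leq t_1$, $s=T-t_*$ and $J=\xi-I(t_*)$. Then $J\geq s\,m(t_*)$ and $|J|\geq\Lambda(T-t_0)$. Moreover $(z+\sigma AI)(t_*)\geq0$ and $\ell(T)-\ell(t_*)\leq s\lambda(t_*)$. Hence
\begin{align*}
\Phi^*&=\Phi(t_*)+2J\cdot(z+\sigma AI)(t_*)+(1+\sigma)J\cdot AJ-2\xi\cdot(\ell(T)-\ell(t_*))\\
&\geq\Phi(t_*)+2s\Psi(t_*)+\kappa|J|^2-2\beta s|J|.
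\end{align*}
Since $s\leq t_0-t_*+|J|/\Lambda$, the last two terms add up to at least
\[
\tfrac\kappa2|J|^2-2\beta(t_0-t_*)|J|\geq-C(t_0-t_*)^2.
\]
Using \eqref{Psi} we conclude that
\begin{equation}\label{final}
\Phi^*\geq-C|\xi|-C(t_0-t_*)^2-2(T-\tau)E(t_*),
\end{equation}
where the last term is present only if $-\infty<\tau<t_*$.

If $\tau=-\infty$ or $\tau\geq t_1$, it is enough to take $t_*=t_1$. Otherwise, let $D=t_0-\tau$. If $D^2\leq|I(\tau)|$, we take $t_*=\tau$, and \eqref{final} gives $\Phi^*\geq-C|\xi|$. If $D^2>|I(\tau)|$, we take $t_*=t_1$ and observe that
\[
(T-\tau)E(t_1)\leq C(D+|\xi|/\Lambda)D^2e^{-D/2}\leq C(1+|\xi|).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th2}]
We use case (i) with $\xi=w(x_0)+M$. This vector satisfies $\xi\geq I(T)$ because $\bar w(T)\geq-M$. Inequality \eqref{quadineq} becomes
\[
\|w(x_0)\|_A^2-\|M\|_A^2\leq C\big(1+\|w(x_0)\|_A+\|M\|_A\big),
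\]
which implies $\|w(x_0)\|_A\leq\|M\|_A+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
We use case (ii), or case (i) if $\sigma=0$, with $\xi=I(T)+\one$. Then $|\xi|\geq1$ and $A\xi=v(x_0)-\bar v(T)+O(1)$. So \eqref{quadineq} reads
\[
\sum_i\xi_i\big((1-\sigma)v_i(x_0)+(1+\sigma)\bar v_i(T)\big)\leq C\sum_i\xi_i .
\]
At least one of the expressions in parentheses is therefore at most $C$.
\end{proof}

\section{The $SU(3)$ Toda system}\label{sec5}

In this section $v$ solves \eqref{su3}, \eqref{V}, so that $\ell_i(t)=2t$. We define
\[
\Theta_1(t)=w_1(x_0)-w_2(x_0)+\bar w_1(t)+2t,\qquad\Theta_2(t)=w_2(x_0)+\bar w_1(t)+4t,
\]
and we note that $\Theta_k'=2k-m_1$. Our aim is to bound $\Theta_k(T)$ from above.

For $r\leq1$, the rescaling $v_i\mapsto v_i(x_0+rx)+2\log r$ preserves \eqref{su3} and \eqref{V}. It acts on $m$, $z$ and $\Theta_k$ by a translation in $t$. In the next two lemmas we therefore work in a \emph{normalized disc}: $x_0=0$, $v$ is defined near $\overline{B}_1$, $|m(0)|\leq\Lambda$, and $P,h$ are given by \eqref{dec} in $B_1$.

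We identify $\R^2$ with $\mathbb{C}$ and write $\p,\db$ for the complex derivatives. Let $\nu_i=f_i/4$ and $d\mu=\pi^{-1}\nu_1\,dx$ on $B_1$, so that $\mu(B_1)=m_1(0)/2$. We set $\psi=e^{-P_1/2}\leq1$ and
\[
\Gamma(x)=-\p P_1=\int\frac{d\mu(y)}{x-y},\qquad\omega(x)=\int\frac{\p\log V_1(y)}{x-y}\,d\mu(y),\qquad S=\Gamma^2+\p\Gamma-\omega.
\]
Then $\db\Gamma=\nu_1$, $\db S=\nu_1(2\Gamma+\p v_1)$ and $\db(2\Gamma+\p v_1)=\nu_2$. Hence the triples
\[
Y^{(1)}=(\Gamma,1,0),\qquad Y^{(2)}=(S,\,2\Gamma+\p v_1,\,1)
\]
solve the linear system
\begin{equation}\label{hol}
\db Y_0=\nu_1Y_1,\qquad\db Y_1=\nu_2Y_2,\qquad\db Y_2=0.
\end{equation}
We use the Hermitian product $\langle Y,W\rangle=\sum_{j=0}^2e^{\varphi_j}Y_j\overline{W}_j$ and its norm $\|\cdot\|$, where
\[
\varphi_0=-P_1,\qquad\varphi_1=\varphi_0+v_1,\qquad\varphi_2=\varphi_1+v_2 .
\]
Since $P_1(0)=w_1(0)-\fint_{\p B_1}w_1+O(1)$, we have
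\begin{equation}\label{Thetaphi}
\Theta_k(0)=\varphi_k(0)+O(1),\qquad k=1,2.
\end{equation}

\begin{lemma}\label{submean}
In a normalized disc, let $Y=Y^{(1)}$ or $Y=Y^{(2)}+qY^{(1)}$, where $q\in\mathbb{C}$ and $|q|\leq b/a$. Then
\[
\int_{B_{1/3}}\log^+\|Y\|\leq C,\qquad\log\|Y(y)\|\leq C+\fint_{B_{1/12}(y)}\log\|Y\|\quad\text{for }y\in B_{1/4}.
\]
\end{lemma}

\begin{proof}
We have $v_1=2P_1-P_2+h_1$. By \eqref{gradh}, in $B_{1/3}$,
\begin{equation}\label{small}
e^{v_1}\leq Ce^{2P_1-z_1(0)/5},\qquad|2\Gamma+\p v_1|\leq Cz_1(0)+|\nabla P_2|.
\end{equation}
The functions $P_1,\nabla P_2,\Gamma,\omega,e^{v_2}$ are bounded in $L^1(B_1)$, and $\p\Gamma$ is bounded in weak $L^1$, see Lemma \ref{CZ}. Since $\psi\leq1$ and $z_1e^{-z_1/10}\leq C$, the first estimate follows.

Now fix $y$ and let $U_i=V_i/4$. Adding bounded constants to $v_1,v_2$, and changing $V_1,V_2$ accordingly, does not change $\nu_i$ or $Y$. It changes $\|Y\|$ by a bounded factor. We may therefore assume that $U_1(y)=U_2(y)=1$.

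By elliptic regularity and \eqref{hol}, $Y\in W^{2,p}_{loc}$ for all $p<\infty$. Also, $Y$ never vanishes. In what follows we omit the terms whose indices are out of range. Let
\[
W_j=\p Y_j+Y_j\,\p\varphi_j+U_jY_{j-1},\qquad F_j=\db W_j-\nu_{j+1}W_{j+1}.
\]
From \eqref{hol} we get
\[
\p\|Y\|^2=\langle W,Y\rangle,\qquad\p\db\|Y\|^2=\|W\|^2+\langle F,Y\rangle .
\]
Using also $\p\db\varphi_j=\nu_{j+1}-\nu_j$, we compute
\[
F_j=e^{v_{j+1}}(\p U_{j+1})Y_{j+1}+(\db U_j)Y_{j-1}+\big(\nu_{j+1}(1-U_{j+1})-\nu_j(1-U_j)\big)Y_j .
\]
By the Cauchy--Schwarz inequality,
\[
\p\db\log\|Y\|^2\geq-\frac{\|F\|}{\|Y\|}\geq-C\sum_{i=1}^2\big(e^{v_i/2}+|x-y|e^{v_i}\big).
\]
Since $\int_{B_1}e^{v_i}\leq C$, the integral of the right hand side against $\log\frac1{|x-y|}$ over $B_{1/12}(y)$ is bounded. The second estimate then follows from Green's formula.
\end{proof}

In particular $\|Y^{(k)}\|\leq C$ in $B_{1/4}$. By \eqref{Thetaphi}, this gives
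\begin{equation}\label{pointwise}
\Theta_k(0)\leq C,\qquad\text{and}\qquad|\nabla\psi|=\psi|\Gamma|\leq C,\quad\psi|S|\leq C\quad\text{in }B_{1/4}.
\end{equation}
We also obtain a quantitative minimal mass estimate:
\begin{equation}\label{minmass}
\text{if }\delta<\tfrac14\text{ and }\mu(B_\delta)\geq\tfrac18,\qquad\text{then}\qquad\mu(B_1)\geq1-\frac C{\log(1/\delta)}.
\end{equation}
Indeed, the radial derivative of $\log\psi$ has mean $\mu(B_\delta)/\delta$ on $\p B_\delta$. By \eqref{pointwise}, $\psi\leq C\delta$ at one point of this circle, and hence at all of them. On the other hand, the mean of $\log\psi$ on $\p B_\delta$ is at least $\mu(B_1)\log(\delta/2)$.

To dispense with the mass bound we need the following improvement of \eqref{pointwise}.

\begin{lemma}\label{improved}
There exists $c_0>0$, independent of $\Lambda$, such that in a normalized disc
\[
\Theta_k(0)\leq C-c_0\,(2k-m_1(0))^+z_1(0),\qquad k=1,2.
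\]
\end{lemma}

\begin{proof}
Write $z=z_1(0)$. By \eqref{pointwise} we may assume that $z$ is large and that $\mu(B_1)<2$. It is then enough to prove that
\begin{equation}\label{alt}
\text{either}\quad\mu(B_1)\geq k-C/z,\qquad\text{or}\quad\Theta_k(0)\leq C-z/1200 .
\end{equation}

Let $\varrho=e^{-z/60}$ and $\Sigma=\{p\in B_{1/8}:\ \mu(B_\varrho(p))\geq\frac18\}$. Recall that $2P_1(x)=4\int\log\frac2{|x-y|}\,d\mu(y)$. Let $p\in B_{1/8}\setminus\Sigma$ and $x\in B_{\varrho/2}(p)$. The part of $\mu$ outside $B_\varrho(p)$ contributes at most $8\log(4/\varrho)$ to $2P_1(x)$. By Jensen's inequality, as in \cite{BM}, the exponential of the remaining contribution has bounded integral. So \eqref{small} gives $\mu(B_{\varrho/2}(p))\leq C\varrho^{-8}e^{-z/5}=C\varrho^4$. Covering $B_{1/8}\setminus\Sigma$ by $C\varrho^{-2}$ such discs, we get
\[
\mu(B_{1/8}\setminus\Sigma)\leq C\varrho^2 .
\]
If instead $p\in\Sigma$, we normalize the disc $B_{\sqrt\varrho}(p)$ and deduce from \eqref{minmass} that $\mu(B_{\sqrt\varrho}(p))\geq1-C/z$. Hence the first alternative in \eqref{alt} holds, except possibly in the following two cases:
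\begin{itemize}
\item Case (I): $\Sigma\cap B_{1/64}=\emptyset$;
\item Case (II): $k=2$ and $\Sigma\subset B_{2\sqrt\varrho}(p)$ for some $p\in\Sigma\cap B_{1/64}$.
\end{itemize}

We normalize $B_{1/64}$ in Case (I) and $B_{1/8}$ in Case (II), keeping the same notation. This changes $\Theta_k(0)$ and $z_1(0)$ by $O(1)$. Now $\mu=\mu'+\mu''$, where $\mu''(B_1)\leq C\varrho^2$, while $\mu'$ has mass $\vartheta$ and is carried by $B_{16\sqrt\varrho}(p)$ with $|p|<\frac18$. In Case (I) we have $\vartheta=0$ and we take $p=0$. In Case (II) we have $\frac18\leq\vartheta<2$.

Let $q=\int\p\log V_1\,d\mu'$, so that $|q|\leq b/a$, and let $\delta=\varrho^{1/10}$. By Lemma \ref{CZ}, outside a set $Z$ of area at most $C\varrho$, the contributions of $\mu''$ to $P_1,\Gamma,\p\Gamma,\omega$ are at most $\varrho$ in modulus. Therefore, for $x\in B_1\setminus Z$ with $|x-p|\geq\delta$,
\begin{equation}\label{exp}
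\Gamma=\frac\vartheta{x-p}+O(\delta^3),\qquad S=\frac{\vartheta(\vartheta-1)}{(x-p)^2}-\frac q{x-p}+O(\delta^2),\qquad\psi\geq\frac{|x-p|^\vartheta}C .
\end{equation}

In Case (II) we choose $x\notin Z$ with $\delta<|x-p|<2\delta$, and we use $\psi|S|\leq C$. This gives
\[
|\vartheta-1|\leq C\delta^{2-\vartheta}+C\delta .
\]
If $\vartheta\geq\frac32$, then $\delta^{2-\vartheta}\geq1/C$. So $\vartheta\geq2-C/z$, which is the first alternative in \eqref{alt}. We may thus assume that $\vartheta<\frac32$, and then $|\vartheta-1|\leq C\sqrt\delta$.

Let $Y=Y^{(k)}$ in Case (I) and $Y=Y^{(2)}+qY^{(1)}$ in Case (II). In both cases $Y_k=1$, and \eqref{exp} gives $|Y_0|\leq C\sqrt\delta$ outside $Z\cup B_{1/48}(p)$. By Chebyshev's inequality, $P_1+|\nabla P_2|+e^{v_2}\leq C$ on three quarters of $B_{1/12}$. In view of \eqref{small}, on at least half of $B_{1/12}$ we have
\[
\|Y\|\leq C\sqrt\delta+Cze^{-z/10}\leq Ce^{-z/1200}.
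\]
Lemma \ref{submean} now gives $\varphi_k(0)\leq2\log\|Y(0)\|\leq C-z/1200$. By \eqref{Thetaphi}, this is the second alternative in \eqref{alt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take $\Lambda=13+1/c_0$. Let $s=T-t_0$ and $J(t)=I(t)-I(t_0)$, so that
\begin{equation}\label{cont}
\Theta_k(T)=\Theta_k(t_0)+2ks-J_1(T)\leq\Theta_k(t_0)+(2k-m_1(t_0))s .
\end{equation}
We apply Lemma \ref{improved} to $B(t_0)$. Together with \eqref{cont}, it gives $\Theta_k(T)\leq C$ as soon as one of the following holds:
\[
s\leq2,\qquad m_1(t_0)\geq4,\qquad J_1(T)\geq4s,\qquad z_1(t_0)\geq s/c_0 .
\]
Suppose that none of them holds. Then $m_2(t_0)\geq\Lambda-4$, and for $t\in[T-2,T-1]$,
\[
z_1(t)\leq z_1(t_0)+2J_1(t)-J_2(t)\leq\frac s{c_0}+8s-(\Lambda-4)(s-2)\leq C-s .
\]
By \eqref{jensen} we get $4s>J_1(T)\geq m_1(T-1)\geq e^s/C$. Thus $s\leq C$, and \eqref{cont} gives $\Theta_k(T)\leq C$ in this case too.

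By the symmetry of \eqref{su3}, we have proved that, for $\{i,j\}=\{1,2\}$,
\[
w_j(x_0)+\bar w_i(T)\leq C,\qquad w_i(x_0)-w_j(x_0)+\bar w_i(T)\leq C.
\]
This implies \eqref{hexagon}. Since $v_i=(w_i-w_j)+w_i$ and $v_1+v_2=w_1+w_2$, adding these inequalities in pairs gives \eqref{sum}.
\end{proof}

\section{The inequalities fail for uniformly convergent coefficients}\label{sec6}

We place one bubble of each component close to the origin. Each bubble acts on the other component as a perturbed singular source of order $1$, which is the borderline value in \cite{BCW}.

\begin{proof}[Proof of Theorem \ref{th5}]
Let $n$ be large, and let $\varrho=e^{-n}$, $d=n\varrho$, $\delta=\varrho/n^2$ and $p_1=-p_2=(d/2,0)$. Put $q_i=\delta^2+|x-p_i|^2$ and $u_i=\log\frac{4\delta^2}{d^2q_i}$. For $\{i,j\}=\{1,2\}$ we have
\[
-\Delta u_i=\frac{4\delta^2}{q_i^2},\qquad e^{(Au)_i}=\frac{4\delta^2}{q_i^2}\,\frac{q_j}{d^2}.
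\]
Let $\chi_i$ be a smooth function with $0\leq\chi_i\leq1$ and $|\nabla\chi_i|\leq2/\varrho$, equal to $0$ in $B_\varrho(p_i)$ and to $1$ outside $B_{2\varrho}(p_i)$. We consider the problem
\[
-\Delta\phi_i=\chi_i\frac{4\delta^2}{q_i^2}\Big(\frac{q_j}{d^2}e^{(A\phi)_i}-1\Big)\quad\text{in }B_1,\qquad\phi_i=0\quad\text{on }\p B_1 .
\]
Since $q_j\leq2q_i+2d^2$, for $\|\phi\|_\infty\leq1$ the right hand side and its derivatives with respect to $\phi$ are bounded by $Cn^{-4}(\varrho+|x-p_i|)^{-2}$. Moreover,
\[
\int_{B_1}\frac{\log(2/|x-y|)}{(\varrho+|y-p_i|)^2}\,dy\leq Cn^2,\qquad\int_{B_1}\frac{dy}{|x-y|(\varrho+|y-p_i|)^2}\leq\frac C\varrho .
\]
By the contraction principle there is a solution with $|\phi|\leq Cn^{-2}$ and $|\nabla\phi|\leq Cn^{-4}\varrho^{-1}$. Then $v=A(u+\phi)$ solves \eqref{su3} with
\[
V_i=1+(1-\chi_i)\Big(\frac{d^2}{q_j}e^{-(A\phi)_i}-1\Big).
\]
In $B_{2\varrho}(p_i)$ we have $q_j/d^2=1+O(1/n)$ and $|\nabla q_j|\leq Cd$. Hence $|V_i-1|\leq C/n$ and, for $|x-y|<1$,
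\[
|V_i(x)-V_i(y)|\leq\frac Cn\min\Big\{1,\frac{|x-y|}\varrho\Big\}\leq\frac C{\log(1/|x-y|)} .
\]
Finally, $v_1(p_1)\geq-2\log\delta-C\geq2n-C$. On the other hand $d^4\leq\delta^2\leq q_j$, so that $q_i^2\leq8q_j^2+8d^4\leq Cq_j$ in $B_1$. Therefore $v_i\geq2\log(\delta/d)-C=-6\log n-C$.
\end{proof}

\section{Appendix: Known results}

The first statement is Gordan's alternative. It follows by separating the origin from the compact convex set $\{A\xi:\ \xi\geq0,\ |\xi|=1\}$.

\begin{lemma}\label{gordan}
A real symmetric matrix $A$ satisfies \eqref{cond} if and only if $Ac\geq\one$ for some $c\in\R^N$.
\end{lemma}

The second consists of Young's inequality and the Calder\'on--Zygmund weak type estimate, see \cite[Chapter II]{St}.

\begin{lemma}\label{CZ}
Let $g\in L^\infty(B_1)$, $\mathcal{P}g(x)=\int_{B_1}\log\frac2{|x-y|}\,g(y)\,dy$ and $\mathcal{C}g(x)=\int_{B_1}\frac{g(y)}{x-y}\,dy$. There is an absolute constant $C$ such that, for all $\lambda>0$,
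\[
\|\mathcal{P}g\|_{L^1(B_1)}+\|\mathcal{C}g\|_{L^1(B_1)}+\lambda\,\big|\{|\p\,\mathcal{C}g|>\lambda\}\big|\leq C\|g\|_{L^1(B_1)} .
\]
\end{lemma}

\end{document}
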